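\documentclass[twoside,letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[A short proof of the seven-term sequence]{A short proof of the seven-term exact sequence for partial Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Mathematics Subject Classification}: Primary 13B05; Secondary 16H05; 16K50; 16S35; 16W22.\\
{\bf Key words and phrases:} Partial Galois extension, descent, generalized crossed product, Picard group, Brauer group.}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\af}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathcal C}
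\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Pics}{\mathbf{PicS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tw}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\noindent{\bf Proof. }}
\newcommand{\cua}{\hfill$\blacksquare$\par\medskip}

\begin{document}


\begin{abstract}
We derive the seven-term exact sequence of Dokuchaev, Paques, Pinedo and Rocha directly from Galois descent, Morita theory and the snake lemma.
\end{abstract}
\maketitle

\section{Introduction}

Let $\af$ be a unital partial action of a finite group $G$ on a commutative ring $R$, such that $R\supseteq R^\af$ is a partial Galois extension in the sense of \cite{DFP}. Dokuchaev, Paques and Pinedo \cite{DPP} defined homomorphisms
\begin{equation}\label{main}
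\begin{aligned}
0&\to H^1(G,\af,R)\xrightarrow{\f_1}\Pic(R^\af)\xrightarrow{\f_2}\Pics(R)^{\af^*}\cap\Pic(R)\xrightarrow{\f_3}H^2(G,\af,R)\\
&\xrightarrow{\f_4}B(R/R^\af)\xrightarrow{\f_5}H^1(G,\af^*,\Pics(R))\xrightarrow{\f_6}H^3(G,\af,R),
\end{aligned}
\end{equation}
where $H^n$ is the partial cohomology of \cite{DK}. Together with Rocha, they proved in \cite{DPPR} that \eqref{main} is exact. We give a short proof of this theorem, under the same hypotheses and for the same six maps. The proof also shows that the maps are well defined homomorphisms.

For a global action, \eqref{main} is the sequence of Chase, Harrison and Rosenberg \cite{CHR}, which came from the spectral sequence argument of \cite{CR}. Kanzaki \cite{K} reproved it with generalized crossed products, and Miyashita \cite{M} made these into a group; a recent treatment is that of Antony and Ginosar \cite{AnG}. The proof in \cite{DPPR} adapts \cite{DI} and \cite{K} and establishes exactness one term at a time. A second route, the closest to ours, goes through the non-commutative sequence of Dokuchaev and Rocha \cite{DR}. They construct a group $\CC$ of partial generalized crossed products and embed $H^2$ in it. Dokuchaev, Pinedo and Rocha \cite{DPR} then obtain an exact sequence $\Pic(R)\to\CC\to B(R/R^\af)\to 0$ and recover \eqref{main} from \cite{DR}.

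We also use $\CC$. The coboundary map on $\Pic(R)$ factors, up to inversion, as
\[
\Pic(R)\xrightarrow{\ \partial\ }\CC\xrightarrow{\ \tau\ }Z^1(G,\af^*,\Pics(R)),
\]
and \eqref{main} is read off from the kernel-cokernel sequence of this composite. The main saving is in the treatment of the Brauer group. Instead of embedding $R$ in an Azumaya algebra $A$, we take any module $P$ that splits $A$ over $R$ and form the crossed product of its semilinear $A$-endomorphisms. Its multiplication is composition of maps, so it is associative and visibly compatible with tensor products. A single statement about this construction, Proposition~\ref{key}, defines $\partial$, determines its kernel and cokernel, and shows that $\CC$ is a group. We need no localization argument, no partial representations and no computation with separability idempotents.

What we offer is the proof, rather than new statements. The material of Section~\ref{sec4} goes back to \cite{K} and, for partial actions, to \cite{DPP}, \cite{DPPR} and \cite{DR}. Comparing the conjugates of a splitting module and descending an endomorphism algebra are classical techniques of Amitsur cohomology; see \cite{KO}, \cite{VZ}, and also \cite{H}, \cite{Y}. No result of \cite{DPP}, \cite{DPPR}, \cite{DPR} or \cite{DR} is assumed, and neither is any earlier seven-term sequence.

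We write $k=R^\af$ and $\ot=\ot_R$. A module is \emph{faithfully projective} if it is finitely generated, projective and faithful, and \emph{invertible} if in addition it has rank one. The zero ring is allowed as a ring of scalars.

\section{Some preliminaries}

We use four standard facts, in which $S$ denotes a commutative ring.

\begin{itemize}
\item[(F1)] (Morita theory, \cite[Chapter I, \S3]{DI}.) If $P$ is a faithfully projective $S$-module and $B=\End_S(P)$, then the adjoint functors $-\ot_SP$ and $\Hom_B(P,-)$ are inverse equivalences between $S$-modules and $B$-modules.

\item[(F2)] (\cite[Chapter I, \S3 and Chapter II, \S5]{B}.) Let $T$ be a commutative $S$-algebra which is faithfully projective, and hence faithfully flat. An $S$-linear map is bijective, and an $S$-module is faithfully projective or invertible, if and only if it is so after applying $T\ot_S-$.

\item[(F3)] (\cite[Theorem 2.1, Proposition 5.3]{AG}.) An $S$-algebra $A$ is Azumaya if and only if it is faithfully projective and $A\ot_SA^\op\to\End_S(A)$ is bijective. In particular, this too can be tested over $T$. The Brauer class of $A$ is trivial if and only if $A\cong\End_S(P)$ with $P$ faithfully projective.

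\item[(F4)] (Snake lemma.) Homomorphisms $X\xrightarrow{\partial}Y\xrightarrow{\tau}Z$ of abelian groups give an exact sequence
\[
0\to\ker\partial\to\ker\tau\partial\xrightarrow{\partial}\ker\tau\to\coker\partial\xrightarrow{\tau}\coker\tau\partial\to\coker\tau\to0,
\]
whose unlabelled maps are induced by identity maps.
\end{itemize}

The partial action consists of ideals $D_g=R1_g$, with $1_g$ idempotent, and ring isomorphisms $\af_g\colon D_{g^{-1}}\to D_g$. Put $\tw{g}{r}=\af_g(r1_{g^{-1}})$ for $r\in R$. The axioms of a partial action give
\begin{equation}\label{act}
\tw{1}{r}=r,\qquad \tw{g}{(\tw{h}{r})}=1_g\,\tw{gh}{r},\qquad \tw{g}{1_h}=1_g1_{gh}.
\end{equation}
By definition $k=\{r\mid \tw{g}{r}=1_gr\text{ for all }g\}$, so $r\mapsto\tw{g}{r}$ is a $k$-algebra homomorphism of $R$ onto $D_g$. The Galois hypothesis says that there are finitely many $x_i,y_i\in R$ with
\begin{equation}\label{gal}
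\sum_i x_i\,\tw{g}{y_i}=\de_{1,g}\qquad(g\in G).
\end{equation}

For an $R$-module $P$, let $\tw{g}{P}$ be its extension of scalars along $r\mapsto\tw{g}{r}$. Concretely, it is $1_{g^{-1}}P$ with $r$ acting as $\af_{g^{-1}}(r1_g)$. Extension of scalars is transitive and respects tensor products, so we may identify
\[
\tw{g}{(\tw{h}{P})}=1_g\,\tw{gh}{P},\qquad \tw{g}{(1_hP)}=1_{gh}\,\tw{g}{P},\qquad \tw{g}{(P\ot Q)}=\tw{g}{P}\ot\tw{g}{Q}.
\]
An additive map $u\colon P\to Q$ is \emph{$g$-linear} if $u(rp)=\tw{g}{r}\,u(p)$. Such a map is $k$-linear, takes values in $1_gQ$ and kills $(1-1_{g^{-1}})P$. It is the same thing as a $D_g$-linear map $\tw{g}{P}\to1_gQ$.

Next we recall the cohomology groups. The group $C^n(G,\af,R)$ consists of the functions $c$ on $G^n$ with $c(g_1,\dots,g_n)\in\U(D_{g_1}D_{g_1g_2}\cdots D_{g_1\cdots g_n})$, where $\U$ denotes units, and $C^0(G,\af,R)=\U(R)$. The coboundary is
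\begin{align*}
(\de c)(g_1,\dots,g_{n+1})={}&\tw{g_1}{c(g_2,\dots,g_{n+1})}\prod_{i=1}^n c(g_1,\dots,g_ig_{i+1},\dots,g_{n+1})^{(-1)^i}\\
&\cdot c(g_1,\dots,g_n)^{(-1)^{n+1}},
\end{align*}
each value being inverted in its own ideal.

The monoid $\Pics(R)$ consists of the classes of finitely generated projective modules of rank at most one, and $\af^*$ is given by $[E]\mapsto[\tw{g}{E}]$. The units of the ideal $[D_g]\Pics(R)$ are the classes of invertible $D_g$-modules. Thus $Z^1(G,\af^*,\Pics(R))$, which we abbreviate to $Z$, is the group of functions $g\mapsto[J_g]\in\Pic(D_g)$ such that
\begin{equation}\label{coc}
J_g\ot\tw{g}{J_h}\cong 1_gJ_{gh}\qquad(g,h\in G).
\end{equation}
The coboundary $\de^0\colon\Pic(R)\to Z$ sends $[E]$ to $g\mapsto[\tw{g}{E}][E]^{-1}$, and by definition
\begin{equation}\label{d0}
\ker\de^0=\Pics(R)^{\af^*}\cap\Pic(R),\qquad \coker\de^0=H^1(G,\af^*,\Pics(R)).
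\end{equation}

\begin{defi}
A \emph{descent datum} on an $R$-module $P$ is a family of $g$-linear maps $\te_g\colon P\to P$ with $\te_1=\mathrm{id}$ and $\te_g\te_h=1_g\te_{gh}$. We put $P^\te=\{p\mid\te_g(p)=1_gp\text{ for all }g\}$.
\end{defi}

For a $k$-module $V$, the maps $r\ot_k v\mapsto\tw{g}{r}\ot_k v$ form a descent datum on $R\ot_kV$. The next lemma is essentially part of \cite[Theorem 4.1]{DFP}; its proof is the trace argument of \cite{CHR}.

\begin{lema}\label{desc}
The $k$-module $R$ is faithfully projective. For every descent datum $(P,\te)$ and every $k$-module $V$, the natural maps $R\ot_kP^\te\to P$ and $V\to(R\ot_kV)^\te$ are bijective. Thus $R\ot_k-$ is an equivalence from $k$-modules to $R$-modules with a descent datum.
\end{lema}

\p Put $t=\sum_g\te_g$. Then $\te_gt=1_gt$, so $t(P)\subseteq P^\te$, and \eqref{gal} gives
\[
\sum_ix_i\,t(y_ip)=\sum_g\Big(\sum_ix_i\,\tw{g}{y_i}\Big)\te_g(p)=p .
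\]
For $P=R$ and $\te_g(r)=\tw{g}{r}$, the map $t$ is the trace $\tr\colon R\to k$, and the formula exhibits a dual basis of $R$. As $k\subseteq R$, the first assertion follows. In general $t(rv)=\tr(r)v$ for $v\in P^\te$, so $p\mapsto\sum_ix_i\ot_k t(y_ip)$ is inverse to $R\ot_kP^\te\to P$. Taking $P=R\ot_kV$, we see that $V\to P^\te$ becomes bijective after applying $R\ot_k-$, and (F2) applies.\cua

\begin{defi}
Let $A$ be a $k$-algebra and $S$ a commutative $k$-algebra. An \emph{$S$-splitting} of $A$ is an $S\ot_kA^\op$-module $P$, faithfully projective over $S$, such that $S\ot_kA^\op\to\End_S(P)$ is bijective.
\end{defi}

Splittings are preserved by extension of scalars. If $P$ and $P'$ are $S$-splittings of $A$ and $A'$, then $P\ot_SP'$ is one of $A\ot_kA'$. The $S$-splittings of $k$ are the invertible $S$-modules. By (F3), an Azumaya $k$-algebra $A$ has an $R$-splitting exactly when $[A]$ lies in $B(R/k)=\ker(B(k)\to B(R))$, and a $k$-splitting exactly when $[A]=1$.

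\begin{lema}\label{mor}
Let $P$ and $Q$ be $S$-splittings of $A$. Then $H=\Hom_{S\ot_kA^\op}(P,Q)$ is an invertible $S$-module and evaluation $H\ot_SP\to Q$ is bijective. An $S$-linear map $N\to H$ is bijective if and only if the induced map $N\ot_SP\to Q$ is.
\end{lema}

\p Everything except invertibility is (F1). By symmetry $P\cong H'\ot_SQ\cong H'\ot_SH\ot_SP$ for some $H'$, so (F1) gives $H'\ot_SH\cong S$.\cua

\section{The exact sequence $0\to H^1(G,\af,R)\to\Pic(R^\af)\to\Pic(R)$}

Put $\f_2[V]=[R\ot_kV]$. For $f\in Z^1(G,\af,R)$ put $\f_1(\cls f)=[R_f^G]$, where
\[
R_f^G=\{r\in R\mid f(g)\,\tw{g}{r}=1_gr\text{ for all }g\}.
\]

\begin{prop}\label{h1}
The map $\f_1$ is an isomorphism of $H^1(G,\af,R)$ onto $\ker\f_2$.
\end{prop}

\p By Lemma~\ref{desc} and (F2), $\te\mapsto[R^\te]$ is a bijection from the isomorphism classes of descent data on the module $R$ onto $\ker\f_2$. It respects tensor products, since $R\ot_k-$ does.

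A family of $g$-linear maps on $R$ has the form $\te^f_g(r)=f(g)\,\tw{g}{r}$ with $f(g)\in D_g$. It is a descent datum exactly when $f(1)=1$ and $f(g)\,\tw{g}{f(h)}=1_gf(gh)$. The case $h=g^{-1}$ forces $f(g)\in\U(D_g)$, so these $f$ are the $1$-cocycles. Multiplication by $s\in\U(R)$ carries $\te^f$ to $\te^{f'}$ exactly when $f=f'\de s$. Finally, $\te^f\ot\te^{f'}=\te^{ff'}$ and $R^{\te^f}=R^G_f$.\cua

\section{Partial generalized crossed products and the homomorphism $\tau$}\label{sec4}

Let $\Delta=\bigoplus_{g}J_g$, where each $J_g$ is an invertible $D_g$-module. Its \emph{type} $\tau(\Delta)$ is the function $g\mapsto[J_g]$. A \emph{product} on $\Delta$ is a family of $R$-linear isomorphisms \eqref{coc}, so one exists exactly when $\tau(\Delta)\in Z$. We write it as a multiplication, which satisfies
\begin{equation}\label{semi}
(rx)(sy)=r\,\tw{g}{s}\,(xy)\qquad(r,s\in R,\ x\in J_g,\ y\in J_h).
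\end{equation}

Two isomorphisms between invertible modules differ by a unique unit. Hence the other products on $\Delta$ are the maps $(x,y)\mapsto c(g,h)xy$ with $c\in C^2(G,\af,R)$. Likewise, the two bracketings of a triple product are isomorphisms
\[
J_g\ot\tw{g}{J_h}\ot\tw{gh}{J_l}\longrightarrow1_g1_{gh}J_{ghl}
\]
of invertible $D_gD_{gh}D_{ghl}$-modules. So there is a unique $a\in C^3(G,\af,R)$, the \emph{associator}, with
\[
(xy)z=a(g,h,l)\,x(yz)\qquad(x\in J_g,\ y\in J_h,\ z\in J_l).
\]
By \eqref{semi}, multiplying the product by $c$ multiplies $a$ by $(\de c)^{-1}$. Moreover $\de a=1$. Indeed, for $w\in J_m$ we can rebracket in two ways:
\begin{align*}
((xy)z)w&=a(gh,l,m)\,a(g,h,lm)\;x(y(zw)),\\
((xy)z)w&=a(g,h,l)\,a(g,hl,m)\,\tw{g}{a(h,l,m)}\;x(y(zw)).
\end{align*}
Both coefficients lie in $D_gD_{gh}D_{ghl}D_{ghlm}$, and the elements $x(y(zw))$ span an invertible module over that ring. So the coefficients are equal.

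If $\Delta$ and $\Delta'$ carry products, then so does $\Delta*\Delta'=\bigoplus_gJ_g\ot J'_g$, by the rule $(x\ot x')(y\ot y')=xy\ot x'y'$. Types and associators are multiplicative for $*$.

\begin{defi}
A \emph{partial generalized crossed product} is a module $\Delta$ as above with an associative product. We let $\CC$ be the set of their classes under graded, $R$-linear, multiplicative isomorphisms.
\end{defi}

Under $*$, the set $\CC$ is a commutative monoid. Its identity is the class of $R\star_\af G=\bigoplus_gD_gu_g$, where $u_g$ is a free generator and $u_gu_h=1_gu_{gh}$.

\begin{prop}\label{tau}
There is a homomorphism $o\colon Z\to H^3(G,\af,R)$ sending $f$ to the class of the associator of any product on any module of type $f$. The homomorphism $\tau\colon\CC\to Z$ has image $\ker o$, and $\cls\om\mapsto R\star_{\af,\om}G$ is an isomorphism of $H^2(G,\af,R)$ onto $\ker\tau$.
\end{prop}

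\p By the discussion above, the associators of the products on a module of type $f$ form exactly one cohomology class, which is multiplicative in $f$. This class is trivial precisely when one of the products is associative.

The type is trivial precisely when each $J_g$ has a free generator $u_g$. The products are then given by $u_gu_h=\om(g,h)u_{gh}$ with $\om\in C^2(G,\af,R)$, and the associator is $(\de\om)^{-1}$. So the associative ones are the crossed products $R\star_{\af,\om}G$ with $\om\in Z^2(G,\af,R)$. Passing to other generators $c(g)u_g$, with $c\in C^1(G,\af,R)$, replaces $\om$ by $\om\,\de c$, and $*$ multiplies the cocycles.\cua

\section{The homomorphism $\partial$ and the Brauer group}

Let $P$ be an $R$-splitting of an Azumaya $k$-algebra $A$. Put
\[
J_g(A,P)=\{\text{$g$-linear $A$-endomorphisms of }P\},\qquad \Delta(A,P)=\bigoplus_gJ_g(A,P).
\]
Thus $J_g(A,P)$ is the module of homomorphisms from $\tw{g}{P}$ to $1_gP$, and both of these are $D_g$-splittings of $A$. By Lemma~\ref{mor}, it is an invertible $D_g$-module and evaluation is an isomorphism
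\begin{equation}\label{ev}
J_g(A,P)\ot\tw{g}{P}\cong1_gP .
\end{equation}
The same lemma, with $N=D_g$, shows that the free generators of $J_g(A,P)$ are its elements that map $1_{g^{-1}}P$ bijectively onto $1_gP$.

\begin{prop}\label{key}
Let $P$ and $P'$ be $R$-splittings of Azumaya $k$-algebras $A$ and $A'$.
\begin{itemize}
\item[(i)] Composition of maps makes $\Delta(A,P)$ a partial generalized crossed product.
\item[(ii)] $\Delta(A,P)*\Delta(A',P')\cong\Delta(A\ot_kA',P\ot P')$.
\item[(iii)] $\Delta(A,P)$ is trivial in $\CC$ if and only if $P\cong R\ot_kV$ for a $k$-splitting $V$ of $A$.
\item[(iv)] Every partial generalized crossed product $\Lambda$ is an Azumaya $k$-algebra and an $R$-splitting of itself, and $\Lambda\cong\Delta(\Lambda,\Lambda)$.
\end{itemize}
\end{prop}

\p (i) Write $J_g=J_g(A,P)$. Composition is associative, and by \eqref{act} it induces linear maps $J_g\ot\tw{g}{J_h}\to1_gJ_{gh}$. The corresponding evaluation map is the composite
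\[
J_g\ot\tw{g}{J_h}\ot\tw{gh}{P}=J_g\ot\tw{g}{(J_h\ot\tw{h}{P})}\longrightarrow J_g\ot\tw{g}{(1_hP)}\longrightarrow1_g1_{gh}P,
\]
which is bijective by \eqref{ev}. Lemma~\ref{mor} over $D_gD_{gh}$ shows that $J_g\ot\tw{g}{J_h}\to1_gJ_{gh}$ is bijective.

(ii) The tensor product of two $g$-linear maps is $g$-linear. This gives maps
\[
J_g(A,P)\ot J_g(A',P')\to J_g(A\ot_kA',P\ot P')
\]
that respect composition. The corresponding evaluation map is the tensor product of two isomorphisms \eqref{ev}, so Lemma~\ref{mor} applies again.

(iii) Triviality means that the $J_g(A,P)$ have free generators $\te_g$ with $\te_g\te_h=1_g\te_{gh}$. If $P=R\ot_kV$, the natural descent datum supplies them. Conversely, suppose they exist. Then $\te_1$ is bijective and idempotent, hence the identity, so $\te$ is an $A$-linear descent datum. Thus $V=P^\te$ is an $A$-submodule, and $P\cong R\ot_kV$ by Lemma~\ref{desc}. By (F2), $V$ is faithfully projective and $A^\op\to\End_k(V)$ is bijective.

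(iv) Write $\Lambda=\bigoplus_gJ_g$. Its product is $k$-bilinear by \eqref{semi}. Since $J_1\ot J_1\cong J_1$, the module $J_1$ has a free generator $e$, and after rescaling by a unit we have $e^2=e$. Left and right multiplication by $e$ are idempotent maps, and they are onto because $J_1J_g=J_g=J_gJ_1$. So $e$ is an identity element.

The $R$-module $\Lambda$ is faithfully projective. We descend $B=\End_R(\Lambda)$. Summing the isomorphisms \eqref{coc} over $h$, we see that multiplication is an isomorphism
\begin{equation}\label{reg}
J_g\ot\tw{g}{\Lambda}\cong1_g\Lambda .
\end{equation}
For $b\in B$, transport $\mathrm{id}\ot\tw{g}{b}$ along \eqref{reg}. We obtain a unique $\te_g(b)\in1_gB$ such that
\[
\te_g(b)(xp)=x\,b(p)\qquad(x\in J_g,\ p\in\Lambda).
\]
The map $\te_g$ is $g$-linear by \eqref{semi}, and taking $x=e$ gives $\te_1=\mathrm{id}$. For $x\in J_g$ and $y\in J_h$,
\[
\te_g(\te_h(b))(xyp)=x\,\te_h(b)(yp)=xy\,b(p)=\te_{gh}(b)(xyp).
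\]
The elements $xyp$ span $1_g1_{gh}\Lambda$, and both $\te_g(\te_h(b))$ and $1_g\te_{gh}(b)$ lie in $1_g1_{gh}B$. So they are equal, and $\te$ is a descent datum on $B$.

By the defining formula, $B^\te$ consists of the left $\Lambda$-linear maps, that is, of the right multiplications. Lemma~\ref{desc} now says that $R\ot_k\Lambda^\op\to\End_R(\Lambda)$ is bijective. Hence $\Lambda$ is an $R$-splitting of itself, and it is Azumaya by (F3). Finally, left multiplication gives maps $J_g\to J_g(\Lambda,\Lambda)$ that respect products. They are bijective by \eqref{reg} and Lemma~\ref{mor}.\cua

Define $\partial\colon\Pic(R)\to\CC$ by $\partial[E]=\Delta(k,E)$. By (ii) and (iii), this is a homomorphism of monoids.

\begin{teo}\label{br}
The monoid $\CC$ is a group, and the sequence
\[
\Pic(k)\xrightarrow{\f_2}\Pic(R)\xrightarrow{\partial}\CC\xrightarrow{\Lambda\mapsto[\Lambda]}B(R/k)\to0
\]
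is exact. Moreover, $[\Delta(A,P)]=[A]$ for every $R$-splitting $P$ of an Azumaya algebra $A$.
\end{teo}

\p Exactness at $\Pic(R)$ is Proposition~\ref{key}(iii) with $A=k$.

The cosets of the subgroup $\im\partial$ form a monoid $\CC/\im\partial$. Let $A$ have an $R$-splitting $P$. By Lemma~\ref{mor}, its $R$-splittings are, up to isomorphism, the modules $E\ot P$ with $E$ invertible. By (ii), the associated crossed products form exactly one coset $\beta(A)$, and $\beta(A\ot_kA')=\beta(A)\beta(A')$. By (iii), $\beta(A)=1$ if and only if $A$ has a $k$-splitting, that is, if and only if $[A]=1$.

Therefore $\beta$ induces a homomorphism from the group $B(R/k)$ to $\CC/\im\partial$. It has trivial kernel, so it is injective. By (iv) it sends $[\Lambda]$ to the coset of $\Lambda$, so it is onto and has the stated inverse. Since $\im\partial$ and $\CC/\im\partial$ are groups, so is $\CC$.\cua

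\section{The seven-term exact sequence}

The maps $\f_1$ and $\f_2$ above are those of \cite{DPP} and \cite{DPPR}. In our notation, the other four are given there by the following rules.

\begin{itemize}
\item For $[E]\in\Pics(R)^{\af^*}\cap\Pic(R)$, choose $g$-linear bijections $u_g\colon1_{g^{-1}}E\to1_gE$ (denoted $\psi_{g^{-1}}$ in \cite{DPPR}). Then $\f_3[E]=\cls\om$, where $u_{gh}u_h^{-1}u_g^{-1}$ acts on $1_g1_{gh}E$ as $\om(g,h)$.

\item $\f_4(\cls\om)=[R\star_{\af,\om}G]$.

\item Represent a class of $B(R/k)$ by an Azumaya algebra $A$ in which $R$ is a maximal commutative subalgebra. Let $M_g$ be a $D_g$-module with $\tw{g}{A}\cong M_g\ot A$ over $R\ot_kA^\op$. Then $\f_5[A]$ is the class of $g\mapsto[M_g]$.

\item $\f_6(\cls f)$ is the class of the associator of a product on a module of type $f$.
\end{itemize}

\begin{teo}\label{seven}
For every partial Galois extension $R\supseteq R^\af$ of commutative rings, the maps $\f_1,\dots,\f_6$ are well defined group homomorphisms and the sequence \eqref{main} is exact.
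\end{teo}

\p By \eqref{ev} with $A=k$, we have $\tau\partial[E]=(\de^0[E])^{-1}$. So the kernel and cokernel of $\tau\partial$ are the groups in \eqref{d0}. Proposition~\ref{tau} and Theorem~\ref{br} give
\[
\ker\partial=\im\f_2,\quad\ker\tau\cong H^2(G,\af,R),\quad\coker\partial\cong B(R/k),
\]
and show that $o$ embeds $\coker\tau$ in $H^3(G,\af,R)$. Thus (F4) yields the exact sequence
\begin{align*}
\Pic(k)&\xrightarrow{\f_2}\Pics(R)^{\af^*}\cap\Pic(R)\xrightarrow{\partial}H^2(G,\af,R)\xrightarrow{\f_4}B(R/k)\\
&\xrightarrow{\tau}H^1(G,\af^*,\Pics(R))\xrightarrow{\f_6}H^3(G,\af,R),
\end{align*}
and Proposition~\ref{h1} completes it on the left. It remains to see that $\f_3$ and $\f_5$ are the arrows $\partial$ and $\tau$ followed by inversion, which changes neither kernels nor images.

In the rule for $\f_3$, the maps $u_g$, extended by zero, are free generators of the modules $J_g(k,E)$, and $u_gu_h=\om(g,h)^{-1}u_{gh}$. Hence $\partial[E]$ corresponds to $\cls(\om^{-1})$.

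An algebra $A$ as in the rule for $\f_5$ exists in each class: we may take a partial generalized crossed product $\Lambda$, in which the centralizer of $R$ is $J_1(\Lambda,\Lambda)=R$. Any such $A$ is an $R$-splitting of itself, for the usual reasons. It is projective over $R$ because it is projective over $k$ and $R$ is separable over $k$ \cite[Theorem 4.2]{DFP}. Also, the centralizer of $R$ in $\End_k(A)=A\ot_kA^\op$ is $R\ot_kA^\op$. By Theorem~\ref{br}, the arrow $\tau$ therefore sends $[A]$ to the class of $g\mapsto[J_g(A,A)]$. By \eqref{ev} and (F1), $M_g$ exists and $[M_g]=[J_g(A,A)]^{-1}$ in $\Pic(D_g)$.\cua

We recover the three consequences recorded in \cite{DPPR}.

\begin{cor}
Let $R\supseteq R^\af$ be a partial Galois extension.
\begin{itemize}
\item[(i)] {\rm(Hilbert's Theorem 90.)} The group $H^1(G,\af,R)$ vanishes whenever $\Pic(R^\af)$ does.
\item[(ii)] {\rm(Crossed product theorem.)} If $\Pic(R)=0$, then $\f_4$ is an isomorphism.
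\item[(iii)] If $\af$ is global, then \eqref{main} is the Chase-Harrison-Rosenberg sequence.
\end{itemize}
\end{cor}

\p Part (i) is the injectivity of $\f_1$. In (ii), each $\Pic(D_g)$ is a direct factor of $\Pic(R)$, so the third and sixth terms vanish. In (iii), every $D_g$ equals $R$, so the cochains are the ordinary ones with values in $\U(R)$ and $\Pic(R)$.\cua

\end{document}
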